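# Cylinders in prime Fano threefolds of genus 7

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the first cylindrical smooth prime Fano threefolds of genus 7. If the Hilbert scheme of lines of such a threefold has a singular point that is not a node, then the threefold contains $\mathbb A^1\times\mathbb G_m^2$ and is of cluster type. These threefolds form an irreducible 16-dimensional family in the 18-dimensional moduli space. So the non-cylindricity conjectured in genus 7 by Cheltsov, Park, Prokhorov and Zaidenberg fails in codimension two. We also answer a question left open by Alves da Silva, Figueroa, Moraga and Yáñez.

## 1. Introduction

We work over $\mathbb C$. A variety is *cylindrical* if it contains a non-empty Zariski open subset isomorphic to $Z\times\mathbb A^1$. A *prime Fano threefold of genus $g$* is a smooth Fano threefold $X$ with $\operatorname{Pic}X=\mathbb Z\cdot K_X$ and $(-K_X)^3=2g-2$. We write $F_1(X)$ for its Hilbert scheme of lines, which is a curve, and $F_1(X,P)$ for the subscheme of lines through a point $P$.

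A smooth projective threefold $X$ is *of cluster type* if there is an open embedding into $X$ of $\mathbb G_m^3$, minus a subset of codimension at least two, such that the invariant volume form of the torus has no zeros on $X$ [AFMY].

### Previous results

A cylindrical Fano threefold is rational. The families of prime Fano threefolds whose general member is rational are those of genus 7, 9, 10 and 12, and all their members are rational.

* Kishimoto, Prokhorov and Zaidenberg proved cylindricity in genus 12 [KPZ1], and in genus 9 and 10 when $F_1(X)$ is singular [KPZ2].
* Virin proved that every prime Fano threefold of genus 9 or 10 is cylindrical [V].
* Alves da Silva, Figueroa, Moraga and Yáñez [AFMY] studied all 88 families of smooth Fano threefolds with rational general member. In 87 of them the general member is of cluster type and every rational member is cylindrical. The remaining family is that of genus 7, and they proved that its general member is not of cluster type.

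No cylindrical example of genus 7 was known. The lack of one was pointed out in [PZ], and non-cylindricity in genus 7 was conjectured in [CPPZ, Conjecture 3.13]. Whether special members of this family are of cluster type is left open in [AFMY, §1.3].

### New results

Call $P\in X$ a *triple point* if $F_1(X,P)$ contains a subscheme isomorphic to $\operatorname{Spec}\mathbb C[\varepsilon]/(\varepsilon^3)$. Informally, three lines through $P$ have come together.

**Theorem A.** *For a prime Fano threefold $X$ of genus 7 the following are equivalent:*

1. *$F_1(X)$ has a singular point that is not an ordinary node;*
2. *$X$ has a triple point.*

*If these conditions hold, then $X$ has an open subset isomorphic to*
$$\mathbb A^3_{t,\xi,\eta}\setminus\{\xi\eta=\varphi(t)\}$$
*for some $\varphi\in\mathbb C[t]$. Moreover, $X$ contains the cylinder $\mathbb A^1\times\mathbb G_m^2$ and is of cluster type.*

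**Theorem B.** *Prime Fano threefolds of genus 7 with a triple point exist, and some are defined over $\mathbb Q$. They form an irreducible locus of codimension two in the 18-dimensional moduli space.*

**Corollary C.**

1. *For $X\subset\mathbb P^8$ as in Theorem B, the affine cone over $X$ admits an effective $\mathbb G_a$-action.*
2. *Each of the 88 families of smooth Fano threefolds with rational general member has a cylindrical member of cluster type.*
3. *Being of cluster type is not an open condition in families of smooth Fano threefolds.*

Part 1 follows because the cone over a smooth projective variety with Picard group $\mathbb Z$ has an effective $\mathbb G_a$-action exactly when the variety is cylindrical [KPZ2]. Parts 2 and 3 follow from Theorems A and B and the results of [AFMY] quoted above.

Thus the assertion that prime Fano threefolds of genus 7 contain no cylinder is false. We do not decide whether the *general* one is cylindrical; it is expected not to be [AFMY].

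### The idea

We follow Virin's strategy [V], which builds on [KPZ2]. He uses the double projection from a line to identify an open subset of $X$ with the complement of a surface in $\mathbb P^3$ or in a quadric. A coincidence among lines, such as three lines through a point, forces this surface to degenerate, and then its complement contains a cylinder.

In genus 7 the double projection is not birational: it is a map $t\colon X\dashrightarrow\mathbb P^1$. We show that when three lines through a point coincide, $t$ can be completed to a birational map to $\mathbb A^3$. This map is an isomorphism over the complement of a surface whose equation is linear in one variable. The affine lines of the resulting cylinder are sections of $t$ over $\mathbb A^1$.

## 2. The spinor model

Let $\mathbb P^{15}$ have coordinates $s$, $x_{ij}=-x_{ji}$ and $y_k$, where $1\le i,j,k\le5$. We regard the $x_{ij}$ with $i<j$ as coordinates on $\bigwedge^2\mathbb C^5$ in the basis $e_{ij}=e_i\wedge e_j$. Put
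$$
\begin{aligned}
\mathrm{Pf}_1&=\phantom{-}x_{23}x_{45}-x_{24}x_{35}+x_{25}x_{34},\\
\mathrm{Pf}_2&=-x_{13}x_{45}+x_{14}x_{35}-x_{15}x_{34},\\
\mathrm{Pf}_3&=\phantom{-}x_{12}x_{45}-x_{14}x_{25}+x_{15}x_{24},\\
\mathrm{Pf}_4&=-x_{12}x_{35}+x_{13}x_{25}-x_{15}x_{23},\\
\mathrm{Pf}_5&=\phantom{-}x_{12}x_{34}-x_{13}x_{24}+x_{14}x_{23}.
\end{aligned}
$$
The *spinor tenfold* $\Sigma\subset\mathbb P^{15}$ is defined by the ten quadrics
$$
s\,y_k=\mathrm{Pf}_k,\qquad \sum_j x_{ij}y_j=0\qquad(1\le i,k\le 5).\tag{1}
$$

We use the following standard facts.

* The variety $\Sigma$ is smooth of dimension 10 and degree 12. Its Picard group is generated by $\mathcal O(1)$, and $\omega_\Sigma=\mathcal O(-8)$. The 45-dimensional group $\operatorname{Aut}\Sigma$ acts transitively. The chart $\Sigma\cap\{s=1\}$ is $\bigwedge^2\mathbb C^5$, and both its translations and the natural action of $\mathrm{GL}_5$ extend to $\Sigma$. See [M2].
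* Every prime Fano threefold of genus 7 is a transverse intersection $\Sigma\cap\Lambda$ with $\Lambda\cong\mathbb P^8$, and $\Lambda$ is unique up to $\operatorname{Aut}\Sigma$. This is Mukai's theorem [M1]; see [BKM, Theorem 1.1].

Conversely, every such transverse intersection is a prime Fano threefold of genus 7, by adjunction and the Lefschetz theorem. Let $\mathcal G\subset\operatorname{Gr}(9,16)$ be the open set of transverse $\Lambda$. The moduli space is $\mathcal G/\operatorname{Aut}\Sigma$, of dimension $63-45=18$.

Let $O=(1:0:0)$ be the origin of the chart $s=1$. The embedded tangent space of $\Sigma$ at $O$ is $\{y=0\}$. Suppose that $O\in X=\Sigma\cap\Lambda$, and put $T=T_OX\subset\bigwedge^2\mathbb C^5$. Then
$$\Lambda\cap\{y=0\}=\mathbb P(\mathbb C\oplus T).$$
Lines on $X$ through $O$ lie in this space, and on it the equations (1) become $\mathrm{Pf}_k|_T=0$. Using translations, we get an equality of schemes
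$$
F_1(X,P)=\mathbb P(T_PX)\cap\operatorname{Gr}(2,5)\qquad\text{for all }P\in X\cap\{s=1\}.\tag{2}
$$

## 3. Triple points and the Hilbert scheme of lines

The following lemma gives the equivalence in Theorem A.

**Lemma 3.1.** *Let $L\subset X$ be a line. Then $[L]$ is a singular point of $F_1(X)$ other than a node if and only if, for some $P\in L$, the scheme $F_1(X,P)$ contains a copy of $\operatorname{Spec}\mathbb C[\varepsilon]/(\varepsilon^3)$ supported at $[L]$.*

*Proof.* The normal bundle $N$ of $L$ is $\mathcal O\oplus\mathcal O(-1)$ or $\mathcal O(1)\oplus\mathcal O(-2)$ [IP, Lemma 4.2.1]. In the first case $H^1(N)=0$ and $H^0(N(-P))=0$, so neither condition holds.

Assume $N=\mathcal O(1)\oplus\mathcal O(-2)$. Then $h^0(N)=2$ and $h^1(N)=1$. Hence $F_1(X)$ is formally defined at $[L]$ by one equation $f=f_2+f_3+\cdots$ on the plane $H^0(N)$; see [K, §I.2]. Call $\sigma\in H^0(N)$ *extendable* if it is the first-order term of a deformation of $L$ over $\mathbb C[\varepsilon]/(\varepsilon^3)$. This means $f_2(\sigma)=0$. So $[L]$ is a node exactly when the extendable vectors form two distinct lines.

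Fix $P\in L$ and an affine coordinate $x$ on $L$ vanishing at $P$. The infinitesimal neighbourhood defined by $I_L^3$ is covered by two charts
$$\operatorname{Spec}\mathbb C[x,u,w]/(u,w)^3,\qquad \operatorname{Spec}\mathbb C[x',u',w']/(u',w')^3.$$
Choose them compatibly with the splitting of $N$. Then, for some $\gamma\in\mathbb C[x,x^{-1}]$,
$$
\begin{aligned}
x'&\equiv x^{-1} &&\bmod (u,w),\\
u'&\equiv x^{-1}u &&\bmod (u,w)^2,\\
w'&\equiv x^2\bigl(w+\gamma(x)u^2\bigr)&&\bmod (uw,w^2).
\end{aligned}
$$
Sections of $N$ are polynomials $\sigma(x)$ of degree at most one. In the first chart, a second-order deformation with first-order term $\sigma$ has equations
$$u=\varepsilon\sigma(x)+\varepsilon^2\rho(x),\qquad w=\varepsilon^2\zeta(x),\qquad \rho,\zeta\in\mathbb C[x].$$
On the overlap these become
$$u'=\varepsilon x^{-1}\sigma+\varepsilon^2(x^{-1}\rho+\theta),\qquad w'=\varepsilon^2x^2(\zeta+\gamma\sigma^2).$$
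Here the right-hand sides are evaluated at $x=1/x'$, and $\theta$ is a Laurent polynomial depending only on $\sigma$. The deformation extends over the second chart exactly when both right-hand sides are polynomials in $x^{-1}$.

The first condition can always be met with $\rho(0)=0$. The second can be met exactly when $\operatorname{Res}(\gamma\sigma^2)=0$, where $\operatorname{Res}$ denotes the coefficient of $x^{-1}$. In that case $-\zeta$ must be the polynomial part of $\gamma\sigma^2$. Thus the extendable vectors are the isotropic vectors of the bilinear form
$$\beta(\sigma_1,\sigma_2)=\operatorname{Res}(\gamma\sigma_1\sigma_2).$$
In particular, $[L]$ is a node if and only if $\beta$ is non-degenerate.

The deformation passes through $P$ exactly when $\sigma(0)=\rho(0)=\zeta(0)=0$. It defines an embedding of $\operatorname{Spec}\mathbb C[\varepsilon]/(\varepsilon^3)$ exactly when $\sigma\ne0$. So the required subscheme of $F_1(X,P)$ exists if and only if the coefficients of $x^{-1}$ and $x^0$ in $\gamma x^2$ vanish. This says $\beta(x,x)=\beta(x,1)=0$, that is, $x\in\ker\beta$.

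If the subscheme exists, then $\beta$ is degenerate, so $[L]$ is not a node. Conversely, suppose that $[L]$ is not a node. Choose an extendable $\sigma\neq0$ and take $P$ to be its zero. Then $x$ is an isotropic vector of the degenerate binary form $\beta$, so $x\in\ker\beta$. ∎

## 4. Equations of a threefold with a triple point

Consider subspaces $\Lambda\cong\mathbb P^8$ given by
$$
\begin{gathered}
x_{13}=A_1,\qquad x_{14}+x_{23}=A_2,\qquad x_{24}=A_3,\\
x_{15}=B_1,\qquad x_{25}=B_2,\qquad x_{35}=C_1,\qquad x_{45}=C_2.
\end{gathered}\tag{3}
$$
Here the $A_i$ and $B_j$ are linear forms in $x_{34},y_1,\dots,y_5$, and the $C_j$ are linear forms in $y_1,\dots,y_5$. Every such $\Lambda$ contains the line $L\subset\Sigma$ on which all coordinates other than $s$ and $x_{12}$ vanish.

**Lemma 4.1.** *The subspace (3) meets $\Sigma$ transversally at the point $(s:x_{12})=(s_0:a_0)$ of $L$ if and only if the two linear forms*
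$$
s_0n_4+a_0C_1(0,0,n_3,n_4,n_5),\qquad s_0n_3-a_0C_2(0,0,n_3,n_4,n_5)\tag{4}
$$
*in $n=(n_3,n_4,n_5)$ are linearly independent.*

*Proof.* Linearize (1). The tangent space to the cone over $\Sigma$ consists of the vectors with
$$y_1=y_2=0,\qquad (x_{45},-x_{35},x_{34})=s_0n,\qquad (y_3,y_4,y_5)=a_0n$$
for some $n\in\mathbb C^3$. The other eight coordinates are free. The first five equations in (3) involve the free coordinates $x_{13},x_{23},x_{24},x_{15},x_{25}$ respectively, and each of these occurs in only one equation. The last two equations restrict, up to sign, to (4). ∎

**Proposition 4.2.** *If $X$ has a triple point, then $X\cong\Sigma\cap\Lambda$, where $\Lambda$ has the form (3) and*
$$
C_1-y_5\ \text{ and }\ C_2\ \text{ do not involve }y_5.\tag{5}
$$

*Proof.* Move the triple point to $O$ and put $T=T_OX$. By (2), the scheme $\mathbb P(T)\cap\operatorname{Gr}(2,5)$ contains a subscheme $Z\cong\operatorname{Spec}\mathbb C[\varepsilon]/(\varepsilon^3)$. After a change of basis, $Z$ is given in a standard chart of the Grassmannian by
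$$(e_1+\varepsilon f_1+\varepsilon^2g_1)\wedge(e_2+\varepsilon f_2+\varepsilon^2g_2)\equiv\tau_0+\varepsilon\tau_1+\varepsilon^2\tau_2 \pmod{\varepsilon^3},$$
with $f_i,g_i\in\langle e_3,e_4,e_5\rangle$ and $(f_1,f_2)\ne(0,0)$. All the $\tau_i$ lie in $T$.

If $f_1\wedge f_2=0$, then every vector of $\langle\tau_0,\tau_1\rangle$ is decomposable, so $X$ contains a plane. This is impossible, since the degree of every surface in $X$ is divisible by 12. We may therefore take $e_3=f_1$ and $e_4=f_2$. Then
$$
\tau_0=e_{12},\qquad \tau_1=e_{14}-e_{23},\qquad \tau_2=e_{34}+e_1\wedge g_2-e_2\wedge g_1.\tag{6}
$$
These vectors are independent, so they span $T$.

On $T$ we have $x_{35}=x_{45}=0$, and each of $x_{13}$, $x_{14}+x_{23}$, $x_{24}$, $x_{15}$, $x_{25}$ is a multiple of $x_{34}$. Since $\Lambda\cap\{y=0\}=\mathbb P(\mathbb C\oplus T)$, each of these seven relations extends to an equation of $\Lambda$ after adding a linear form in $y$. This gives (3).

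Let $\kappa\in\mathbb C^2$ be the pair of coefficients of $y_5$ in $C_1$ and $C_2$. If $\kappa=0$, then the forms (4) involve only $n_3$ and $n_4$. Their determinant is a binary quadratic form in $(s_0,a_0)$, so it vanishes at some point of $L$. This contradicts transversality, and hence $\kappa\ne0$.

Let $\mathrm{SL}_2$ act by the same matrix on $\langle e_1,e_2\rangle$ and on $\langle e_3,e_4\rangle$, fixing $e_5$. It fixes $e_{12}$, $e_{14}-e_{23}$ and $e_{34}$, so it preserves the shape of (6) and of (3). It also fixes $y_5$, preserves the span of $y_1,\dots,y_4$, and acts on $(x_{35},x_{45})$ by the standard representation. So we can arrange $\kappa=(1,0)$, which is (5). ∎

## 5. The cylinder and the torus

We now finish the proof of Theorem A. Let $X=\Sigma\cap\Lambda$ be as in Proposition 4.2. We work in the affine chart $y_1=1$ and write
$$X_1=X\cap\{y_1=1\},\qquad t=y_2,\qquad c=x_{34}.$$
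By the proof of Lemma 4.1, the sections $y_1$ and $y_2$ vanish doubly along $L$. The function $t$ is the double projection mentioned in the introduction.

### Step 1. Two equations in $\mathbb A^5$

On $\Sigma\cap\{y_1=1\}$, the equations (1) give $s=\mathrm{Pf}_1$ and $x_{1i}=\sum_{j\ge2}x_{ij}y_j$. These relations define a copy of $\mathbb A^{10}$ with coordinates $y_2,\dots,y_5$ and $x_{ij}$, $2\le i<j\le5$. As $\dim\Sigma=10$, this copy equals $\Sigma\cap\{y_1=1\}$. In particular,
$$
\begin{aligned}
x_{13}&=-t\,x_{23}+c\,y_4+x_{35}y_5,\\
x_{14}&=-t\,x_{24}-c\,y_3+x_{45}y_5,\\
x_{15}&=-t\,x_{25}-x_{35}y_3-x_{45}y_4.
\end{aligned}
$$
Four of the equations (3) eliminate $x_{24},x_{25},x_{35},x_{45}$. The equation $x_{14}+x_{23}=A_2$ then eliminates
$$x_{23}=A_2+tA_3+c\,y_3-C_2y_5.$$
Put $A=A_1+tA_2+t^2A_3$ and $B=B_1+tB_2$. The remaining equations are $x_{13}=A_1$ and $x_{15}=B_1$. They present the scheme $X_1$ as $\{E_1=E_2=0\}\subset\mathbb A^5_{t,c,y_3,y_4,y_5}$, where
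$$
\begin{aligned}
E_1&=c\,(y_4-ty_3)+(C_1+tC_2)\,y_5-A,\\
E_2&=C_1y_3+C_2y_4+B.
\end{aligned}
$$

### Step 2. A triangular change of coordinates

Set
$$z=y_3,\qquad r=y_4-ty_3,\qquad p=C_1+tC_2.$$
By (5), the difference $p-y_5$ is a polynomial in $t,y_3,y_4$, of degree at most one in $(y_3,y_4)$. Hence $(t,p,r,c,z)$ is a coordinate system on $\mathbb A^5$. In these coordinates
$$E_1=cr+p\,y_5-A,\qquad E_2=pz+r\,C_2+B.$$

Each of $y_5,C_2,A,B$ has degree at most one in $(p,r,c,z)$, with coefficients in $\mathbb C[t]$. Moreover, $y_5$ and $C_2$ do not involve $c$. Therefore
$$
\begin{pmatrix}E_1\\E_2\end{pmatrix}
=\begin{pmatrix}r+a_1& gp+a_2\\ b_1& p+kr+b_2\end{pmatrix}
\begin{pmatrix}c\\ z\end{pmatrix}
+\begin{pmatrix}h_1\\h_2\end{pmatrix},\tag{7}
$$
with $a_1,a_2,b_1,b_2,g,k\in\mathbb C[t]$ and $h_1,h_2\in\mathbb C[t,p,r]$. Here $g$ and $k$ are the coefficients of $z$ in $y_5$ and $C_2$.

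Let $\Delta\in\mathbb C[t,p,r]$ be the determinant of the matrix in (7). By Cramer's rule, the projection to $(t,p,r)$ is an isomorphism
$$
X_1\cap\{\Delta\ne0\}\ \xrightarrow{\ \sim\ }\ \mathbb A^3\setminus\{\Delta=0\}.\tag{8}
$$

### Step 3. The cylinder

Put $\xi=r+a_1-b_1g$. Expanding the determinant gives
$$\Delta=\xi\,p+R,\qquad R=(r+a_1)(kr+b_2)-b_1a_2\in\mathbb C[t,r].$$
Since $\xi$ is monic of degree one in $r$, we can write $R=\xi R_1-\varphi(t)$ with $R_1\in\mathbb C[t,r]$. Put $\eta=p+R_1$. Then $(t,\xi,\eta)$ is a coordinate system on $\mathbb A^3$, and
$$\Delta=\xi\eta-\varphi(t).$$
So (8) is the open subset claimed in Theorem A.

Let $U=X_1\cap\{\xi\Delta\neq0\}$. The map
$$(t,\xi,\Delta)\colon U\longrightarrow\mathbb A^1\times\mathbb G_m\times\mathbb G_m$$
is an isomorphism, with inverse given by $\eta=(\Delta+\varphi(t))/\xi$. Thus $X$ is cylindrical.

### Step 4. Cluster type

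The open set $U\cap\{t\ne0\}$ is a torus $\mathbb G_m^3$. Its invariant volume form is
$$\Omega=\frac{dt\wedge d\xi\wedge d\Delta}{t\,\xi\,\Delta}=\frac{\omega}{t},\qquad\text{where}\quad \omega=\frac{dt\wedge dr\wedge dp}{\Delta}.$$
By (7), $\Delta=\det\partial(E_1,E_2)/\partial(c,z)$. So $\omega$ is, up to sign, the Poincaré residue form of the smooth complete intersection $X_1\subset\mathbb A^5$. It has neither zeros nor poles on $X_1$.

Let $S_i=X\cap\{y_i=0\}$ for $i=1,2$. These are prime divisors, because the hyperplane class $-K_X$ generates $\operatorname{Pic}X$. The canonical divisor $\operatorname{div}\omega$ is supported on $S_1$, so it equals $-S_1$. Since $\operatorname{div}t=S_2-S_1$, we obtain
$$\operatorname{div}\Omega=-S_2.$$
Hence $\Omega$ has no zeros on $X$, and $X$ is of cluster type with boundary $S_2$. This proves Theorem A. ∎

## 6. Proof of Theorem B

### Existence

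Let $T_0=\langle e_{12},\ e_{14}-e_{23},\ e_{34}+e_{15}\rangle$, with coordinates $a,b,c$ in this basis. On $T_0$ we have
$$
(\mathrm{Pf}_1,\dots,\mathrm{Pf}_5)=(0,\ -c^2,\ 0,\ bc,\ ac-b^2).\tag{9}
$$
So the scheme $Z_0=\mathbb P(T_0)\cap\operatorname{Gr}(2,5)$ is given by $a=1$, $c=b^2$, $b^3=0$. It is isomorphic to $\operatorname{Spec}\mathbb C[\varepsilon]/(\varepsilon^3)$. Also, the 3-space $\Pi=\mathbb P(\mathbb C\oplus T_0)$ meets $\Sigma$ set-theoretically in the line $L$.

For a 7-tuple $\ell=(\ell_1,\dots,\ell_7)\in\mathbb A^{35}$ of linear forms in $y_1,\dots,y_5$, define $\Lambda_\ell$ by
$$
\begin{gathered}
x_{13}=\ell_1,\qquad x_{14}+x_{23}=\ell_2,\qquad x_{24}=\ell_3,\\
x_{15}-x_{34}=\ell_4,\qquad x_{25}=\ell_5,\qquad x_{35}=\ell_6,\qquad x_{45}=\ell_7.
\end{gathered}\tag{10}
$$
These subspaces have the form (3). They form a dense open subset of the Grassmannian of 8-spaces containing $\Pi$. By Bertini's theorem, a general $\Lambda_\ell$ is transverse to $\Sigma$ away from $L$.

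Since $L$ is complete, transversality at all points of $L$ is an open condition on $\ell$. It holds when $\ell_6=y_5$ and $\ell_7=y_4$. Indeed, the forms (4) are then
$$s_0n_4+a_0n_5,\qquad s_0n_3-a_0n_4,$$
and these are independent for every $(s_0:a_0)\in\mathbb P^1$.

So for $\ell$ in a dense open subset of $\mathbb A^{35}$, the intersection $X_\ell=\Sigma\cap\Lambda_\ell$ is transverse everywhere. It is therefore a prime Fano threefold of genus 7. We have $T_OX_\ell=T_0$, so $F_1(X_\ell,O)=Z_0$ by (2), and $O$ is a triple point. A dense open subset of $\mathbb A^{35}$ contains rational points, which gives examples over $\mathbb Q$.

### The number of moduli

**Lemma 6.1.** *For general $\ell$, the point $O$ is isolated in the set of triple points of $X_\ell$.*

*Proof.* A subscheme of length three in a plane imposes three independent conditions on conics. By (2), every triple point in the chart $s=1$ therefore lies in the determinantal subscheme
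$$D=\{P:\ \mathrm{Pf}_1,\dots,\mathrm{Pf}_5\text{ span a space of dimension}\le3\text{ on }T_PX_\ell\}.$$
It suffices to show that the Zariski tangent space of $D$ at $O$ is zero. By (9), the span at $O$ is $W=\langle c^2,\ bc,\ ac-b^2\rangle$, of dimension exactly three.

In the chart $s=1$, the threefold $X_\ell$ is given by (10) with $y_k=\mathrm{Pf}_k$. Move $O$ to first order in a direction $v=(v_a,v_b,v_c)\in T_0$, with parameter $\delta$, where $\delta^2=0$. The tangent space at the moved point is given by (10) with $y$ replaced by $\delta\dot y$, where $\dot y_k$ is the derivative of $\mathrm{Pf}_k|_{T_0}$ in the direction $v$. On this tangent space, $\mathrm{Pf}_3$ becomes $\delta Q_v$, where
$$Q_v=a\,\ell_7(\dot y)-b\,\ell_5(\dot y)+c\,\ell_3(\dot y).$$
If $v$ is tangent to $D$, then $Q_v\in W$.

The linear map $v\mapsto Q_v\bmod W$ depends linearly on $\ell$. For $\ell_7=y_5$ and $\ell_3=\ell_5=0$ it is given by
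$$Q_v=a\,(v_c\,a-2v_b\,b+v_a\,c).$$
This map is injective, because $a^2,ab,ac$ are independent modulo $W$. Hence the map is injective for general $\ell$, and then $T_OD=0$. ∎

Let $\mathcal I$ be the variety of triples $(P,Z,\Lambda)$ such that:

* $P\in\Sigma$;
* $Z\subset F_1(\Sigma,P)\cong\operatorname{Gr}(2,5)$ is isomorphic to $\operatorname{Spec}\mathbb C[\varepsilon]/(\varepsilon^3)$ and spans a plane in $\mathbb P(T_P\Sigma)$;
* $\Lambda\in\mathcal G$ contains the corresponding 3-space through $P$.

Curvilinear subschemes of length three in a smooth irreducible sixfold form an irreducible variety of dimension $6+5+5=16$. The 8-spaces containing a given 3-space form $\operatorname{Gr}(5,12)$, of dimension 35. So $\mathcal I$ is open in an irreducible variety of dimension
$$10+16+35=61,$$
and it is non-empty by the existence part.

By (6), the subscheme $Z$ at a triple point always spans a plane. Hence the image of $\mathcal I\to\mathcal G$ is exactly the locus of threefolds with a triple point. In particular, this locus is irreducible.

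For general $\ell$, the point $(O,Z_0,\Lambda_\ell)$ is isolated in its fibre, by Lemma 6.1 and the equality $F_1(X_\ell,O)=Z_0$. So $\mathcal I\to\mathcal G$ is generically finite onto its image. The image has dimension 61, while $\dim\mathcal G=63$. It is invariant under $\operatorname{Aut}\Sigma$, so it defines an irreducible locus of codimension two, and of dimension 16, in the moduli space. This proves Theorem B. ∎

## References

[AFMY] E. Alves da Silva, F. Figueroa, J. Moraga, J. I. Yáñez, *Cluster type smooth Fano threefolds*, arXiv:2610.36656.

[BKM] A. Bayer, A. Kuznetsov, E. Macrì, *Mukai models of Fano varieties*, arXiv:2501.16157.

[CPPZ] I. Cheltsov, J. Park, Yu. Prokhorov, M. Zaidenberg, *Cylinders in Fano varieties*, EMS Surv. Math. Sci. 8 (2021), 39–105.

[IP] V. A. Iskovskikh, Yu. G. Prokhorov, *Fano varieties*, Encyclopaedia Math. Sci. 47, Springer, 1999.

[K] J. Kollár, *Rational curves on algebraic varieties*, Springer, 1996.

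[KPZ1] T. Kishimoto, Yu. Prokhorov, M. Zaidenberg, *Group actions on affine cones*, in: Affine algebraic geometry, CRM Proc. Lecture Notes 54, AMS, 2011, 123–163.

[KPZ2] T. Kishimoto, Yu. Prokhorov, M. Zaidenberg, *Affine cones over Fano threefolds and additive group actions*, Osaka J. Math. 51 (2014), 1093–1112.

[M1] S. Mukai, *Biregular classification of Fano 3-folds and Fano manifolds of coindex 3*, Proc. Natl. Acad. Sci. USA 86 (1989), 3000–3002.

[M2] S. Mukai, *Curves and symmetric spaces, I*, Amer. J. Math. 117 (1995), 1627–1644.

[PZ] Yu. Prokhorov, M. Zaidenberg, *Examples of cylindrical Fano fourfolds*, Eur. J. Math. 2 (2016), 262–282.

[V] N. Virin, *Cylinders in Fano threefolds of genus 9 and 10*, arXiv:2605.30875.
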